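\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}
\newtheorem{ex}[defi]{Example}

\title{On the extension of bi-Lipschitz mappings by $n$ shears}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14P10, 14R10, 51F30}

\begin{document}

\begin{abstract}
Let $X\subset\R^n$ be a closed semialgebraic set with $n\ge 2\dim X+2$.
Birbrair, Fernandes and Jelonek proved that every semialgebraic bi-Lipschitz
embedding $X\to\R^n$ extends to a tame semialgebraic bi-Lipschitz homeomorphism
of $\R^n$. We give a short proof, which shows that in generic linear coordinates
the extension can be taken to be a product of $n$ shears. The same argument
gives their embedding theorem and the local versions of both results.
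\end{abstract}

\maketitle

\section{Introduction}

Two subsets of $\R^n$ are outer Lipschitz equivalent if some bijection between
them is bi-Lipschitz for the Euclidean distance. They are ambient Lipschitz
equivalent if the bijection can be taken to be the restriction of a bi-Lipschitz
homeomorphism of $\R^n$. Knots show that the second relation is finer than the
first, and the surface germs of Birbrair and Gabrielov \cite{BG} show that the
difference is not only topological. Birbrair, Fernandes and Jelonek \cite{BFJ}
proved that for semialgebraic sets and mappings the difference disappears in
large codimension. Their theorem is a Lipschitz analogue of the extension
theorems for affine varieties due to Jelonek \cite{Je}, Kaliman \cite{Ka}, and
Nori and Srinivas \cite{Sr}. The purpose of this paper is to prove it more
simply. Results of \cite{BFJ} are numbered as in the arXiv version, and none of
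them is used in the proofs.

Section 3 concerns the existence of embeddings. It contains a single lemma,
proved by a dimension count, which has \cite[Theorem 3.3]{BFJ} as a special case:

\vspace{3mm}
\noindent{\bf Theorem 3.2.} {\it Every closed semialgebraic set of dimension $k$
admits a semialgebraic bi-Lipschitz embedding into $\R^n$ for each $n\ge 2k+1$.}
\vspace{3mm}

Section 4 concerns extension. For $z\in\R^n$, let $\hat z_j\in\R^{n-1}$ be $z$
with its $j$-th coordinate omitted. A {\it shear} in the $j$-th coordinate is a
mapping
$$z\mapsto z+p(\hat z_j)\,e_j,$$
where $p:\R^{n-1}\to\R$ is Lipschitz and $e_1,\dots,e_n$ is the standard basis.
It is a bi-Lipschitz homeomorphism, since replacing $p$ by $-p$ gives its
inverse. As in \cite{BFJ}, products of shears in the last coordinate and
elements of $SL_n(\R)$ are called {\it tame}. The main theorem is
\cite[Theorem 4.5]{BFJ}, to which we add the last sentence:

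\vspace{3mm}
\noindent{\bf Theorem 4.2.} {\it Suppose that $X\subset\R^n$ is closed and
semialgebraic, $\dim X=k$ and $n\ge 2k+2$. For every semialgebraic bi-Lipschitz
embedding $f:X\to\R^n$ there are tame bi-Lipschitz homeomorphisms $F_t$ of
$\R^n$, $t\in\R$, such that $F_0=\id$, $F_1|_X=f$, and $(z,t)\mapsto F_t(z)$ is
continuous and semialgebraic. In one suitable system of linear coordinates,
every $F_t$ is a product of $n$ shears, one in each coordinate.}
\vspace{3mm}

Uniqueness of the embedding follows (Corollary \ref{unique}). The number of
shears cannot be lowered (Example \ref{sharp}). A few more lines recover the
bound $n\ge 4k+2$ of \cite{BFJ} for mappings which are not semialgebraic
(Theorem \ref{nonsa}).

The proof in \cite{BFJ}, the only earlier one known to us, first moves $X$ and
$f(X)$ into subspaces of dimension $2k+1$. It then builds two coordinate systems
by successive hyperplane sections of a projective secant set, and passes from
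one to the other through a spare coordinate, with two shears at each step.
Finally, the linear factors are decomposed to obtain the isotopy. Here one
generic matrix is chosen at the start, and each $x_j$ is turned into $f_j(x)$ by
one shear. There is no preliminary reduction, no induction on hyperplane
sections and no linear factor to deform. The only results quoted are basic
properties of semialgebraic sets and their dimension.

The plan of making one linear change and then replacing the coordinates one at a
time is that of Nori and Srinivas \cite{Sr} in the algebraic category; see the
account in \cite[Section 1]{FS}, and \cite{PS} for generic projections of
several factors. The use of the closure of the set of secant directions, and of
its limit at a point in the local case, comes from \cite{BFJ}. Counting the
dimension of an incidence set is a classical device; see \cite{DG} for a recent
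semialgebraic instance. Our contribution is Lemma \ref{generic}, which combines
these two tools so that the plan of Nori and Srinivas applies directly to
Lipschitz mappings.

Section 5 concerns germs. One dimension is gained in the count, and we obtain
\cite[Theorems 5.4 and 5.9]{BFJ}:

\vspace{3mm}
\noindent{\bf Theorem 5.2.} {\it Every closed semialgebraic germ of dimension $k$
admits a semialgebraic bi-Lipschitz embedding into $(\R^{2k},0)$.}

\vspace{3mm}
\noindent{\bf Theorem 5.3.} {\it For germs at the origin, Theorem 4.2 holds with
$n\ge 2k+1$, and Theorem 4.5 holds with $n\ge 4k$. In both cases $F_t(0)=0$ for
all $t$.}
\vspace{3mm}

We do not revisit the results of \cite{BFJ} on complex varieties, normal
embeddings or germs of plane curves.

\section{Preliminaries}

Subsets of Euclidean spaces carry the Euclidean distance, and $X$ always denotes
a nonempty set.

\begin{defi}
A mapping $f:X\to\R^n$ is a bi-Lipschitz embedding if there is $C\ge1$ with
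$C^{-1}|x-y|\le|f(x)-f(y)|\le C|x-y|$ for all $x,y\in X$.
\end{defi}

If $X$ is closed, then $f(X)$ is complete and hence closed, as required in
\cite{BFJ}.

Tameness does not depend on the linear coordinates. Indeed, $GL_n(\R)$ is
generated by $SL_n(\R)$ and the matrices $\mathrm{diag}(1,\dots,1,d)$, $d\ne0$.
Conjugation by such a diagonal matrix preserves $SL_n(\R)$, and in a shear in
the last coordinate it only multiplies $p$ by a constant. In particular, a shear
in any coordinate is tame.

By the Tarski--Seidenberg theorem, a set or mapping defined by a first-order
formula from semialgebraic data is semialgebraic. This covers images, closures
and infima. We also use the following facts about semialgebraic sets $S,T$ and
semialgebraic mappings $\varphi:S\to T$, with $\dim\emptyset=-\infty$
(see \cite[Chapter 4, \S1]{vdD}).
\begin{enumerate}
\item[(D1)] $\dim\varphi(S)\le\dim S$ and $\dim(S\times T)=\dim S+\dim T$. The
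dimension of a finite union is the largest of the dimensions of its members.
\item[(D2)] If all fibres of $\varphi$ have dimension at most $d$, then
$\dim S\le\dim T+d$.
\item[(D3)] If $S\ne\emptyset$, then $\dim(\overline S\setminus S)<\dim S$.
Hence $\dim\overline S=\dim S$.
\end{enumerate}
A property holds for {\it generic} $a\in\R^M$ if it holds outside a
semialgebraic set of dimension less than $M$. By (D1), finitely many such
properties hold simultaneously for generic $a$, even if each involves only some
of the coordinates of $a$.

The next lemma is McShane's extension formula \cite{Mc}. Since we extend only
real-valued functions, the definable Kirszbraun theorem of \cite{AF} is not
needed.

\begin{lem}\label{mcshane}
Let $h:X\to\R^m$ be a bi-Lipschitz embedding and $g:X\to\R$ a Lipschitz
function. Then $g=p\circ h$ for a Lipschitz function $p:\R^m\to\R$, which is
semialgebraic if $g$ and $h$ are.
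\end{lem}

\begin{proof}
Choose $L$ with $|g(x)-g(y)|\le L|h(x)-h(y)|$ for all $x,y\in X$, and put
$$p(z)=\inf_{y\in X}\bigl(g(y)+L|z-h(y)|\bigr).$$
For $z=h(x)$ every term is at least $g(x)$, with equality at $y=x$, so
$p(h(x))=g(x)$. An infimum of $L$-Lipschitz functions which is finite at one
point is finite and $L$-Lipschitz everywhere. The formula is first-order in $g$
and $h$.
\end{proof}

\section{Global bi-Lipschitz embeddings}

The following lemma says that one generic coordinate from each of $2k+1$
embeddings is enough to form an embedding.

\begin{lem}\label{generic}
Let $X$ be a semialgebraic set of dimension $k$, and let
$g_1,\dots,g_m:X\to\R^n$ be semialgebraic bi-Lipschitz embeddings, not
necessarily distinct. If $m\ge 2k+1$, then for generic
$a=(a_1,\dots,a_m)\in(\R^n)^m$ the mapping
$$h_a:X\ni x\mapsto
\bigl(\langle a_1,g_1(x)\rangle,\dots,\langle a_m,g_m(x)\rangle\bigr)\in\R^m$$
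is a bi-Lipschitz embedding.
\end{lem}

\begin{proof}
For distinct $x,y\in X$ put
$$\sigma(x,y)=\left(\frac{g_1(x)-g_1(y)}{|x-y|},\dots,
\frac{g_m(x)-g_m(y)}{|x-y|}\right)\in(\R^n)^m,$$
and let $\Sigma$ be the closure of the image of $\sigma$. By (D1) and (D3),
$\dim\Sigma\le 2k$. Since the $g_i$ are bi-Lipschitz, there is $C$ such that
$C^{-1}\le|u_i|\le C$ for all $u=(u_1,\dots,u_m)\in\Sigma$ and all $i$. Thus
$\Sigma$ is compact and no $u_i$ is zero. Put
$$\lambda_a(u)=\bigl(\langle a_1,u_1\rangle,\dots,\langle a_m,u_m\rangle\bigr),
\qquad Z=\{(u,a)\in\Sigma\times(\R^n)^m:\lambda_a(u)=0\}.$$
The fibre of $Z$ over $u$ is $u_1^\perp\times\dots\times u_m^\perp$, of dimension
$mn-m$. By (D2),
$$\dim Z\le 2k+mn-m<mn.$$
So a generic $a$ lies outside the projection of $Z$ to $(\R^n)^m$. For such an
$a$ the continuous function $|\lambda_a|$ has no zero on the compact set
$\Sigma$, and hence lies between two positive constants there. Its value at
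$\sigma(x,y)$ is $|h_a(x)-h_a(y)|/|x-y|$.
\end{proof}

\begin{theo}\label{embed}
Every closed semialgebraic set of dimension $k$ admits a semialgebraic
bi-Lipschitz embedding into $\R^n$ for each $n\ge 2k+1$.
\end{theo}

\begin{proof}
Apply Lemma \ref{generic} to $n$ copies of the inclusion of the set in its
ambient space.
\end{proof}

\section{Extension of global bi-Lipschitz embeddings}

A shear can change one coordinate of an embedding into any Lipschitz function,
provided that the other coordinates already form an embedding. We use this $n$
times.

\begin{lem}\label{exchange}
Let $X\subset\R^n$ and let $f=(f_1,\dots,f_n):X\to\R^n$ be Lipschitz. Suppose that
$$h_j:X\ni x\mapsto\bigl(f_1(x),\dots,f_{j-1}(x),x_{j+1},\dots,x_n\bigr)
\in\R^{n-1}$$
is a bi-Lipschitz embedding for each $j=1,\dots,n$. Then there are Lipschitz
functions $p_j:\R^{n-1}\to\R$, semialgebraic if $f$ is, such that the mappings
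$$F_t=S_{n,t}\circ\dots\circ S_{1,t},\qquad
S_{j,t}(z)=z+t\,p_j(\hat z_j)\,e_j,$$
satisfy $F_0=\id$ and $F_1|_X=f$.
\end{lem}

\begin{proof}
By Lemma \ref{mcshane}, choose $p_j$ with $p_j(h_j(x))=f_j(x)-x_j$ on $X$. Then
for $x\in X$,
$$S_{j,1}\bigl(f_1(x),\dots,f_{j-1}(x),x_j,\dots,x_n\bigr)
=\bigl(f_1(x),\dots,f_j(x),x_{j+1},\dots,x_n\bigr).$$
Applying this for $j=1,\dots,n$ gives $F_1(x)=f(x)$. Clearly $F_0=\id$.
\end{proof}

\begin{theo}\label{main}
Suppose that $X\subset\R^n$ is closed and semialgebraic, $\dim X=k$ and
$n\ge 2k+2$. For every semialgebraic bi-Lipschitz embedding $f:X\to\R^n$ there
are tame bi-Lipschitz homeomorphisms $F_t$ of $\R^n$, $t\in\R$, such that
$F_0=\id$, $F_1|_X=f$, and $(z,t)\mapsto F_t(z)$ is continuous and
semialgebraic. In one suitable system of linear coordinates, every $F_t$ is a
product of $n$ shears, one in each coordinate.
\end{theo}

\begin{proof}
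For each $j=1,\dots,n$, apply Lemma \ref{generic} to $j-1$ copies of $f$
followed by $n-j$ copies of the inclusion $X\subset\R^n$. There are
$n-1\ge 2k+1$ embeddings in this list. Hence a generic $n\times n$ matrix $A$,
with rows $a_1,\dots,a_n$, is invertible and makes all the $n$ mappings
$$x\mapsto\bigl(\langle a_1,f(x)\rangle,\dots,\langle a_{j-1},f(x)\rangle,
\langle a_{j+1},x\rangle,\dots,\langle a_n,x\rangle\bigr)$$
bi-Lipschitz embeddings of $X$. Take $\langle a_1,\cdot\rangle,\dots,
\langle a_n,\cdot\rangle$ as coordinates on $\R^n$; that is, replace $X$ by
$A(X)$ and $f$ by $A\circ f\circ A^{-1}$. These mappings become the $h_j$ of
Lemma \ref{exchange}, which provides $F_t$. The formula for $F_t$ shows that it
is tame, and that it is continuous and semialgebraic in $(z,t)$. In the original
coordinates the family is $A^{-1}\circ F_t\circ A$, which has the same
properties.
\end{proof}

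\begin{co}\label{unique}
If $f,g:X\to\R^n$ are semialgebraic bi-Lipschitz embeddings of a closed
semialgebraic set of dimension $k$ and $n\ge 2k+2$, then $g=F\circ f$ for a tame
semialgebraic bi-Lipschitz homeomorphism $F$ of $\R^n$.
\end{co}

\begin{proof}
Apply Theorem \ref{main} to $g\circ f^{-1}:f(X)\to\R^n$.
\end{proof}

\begin{ex}\label{sharp}
{\rm Let $n\ge4$, $X=\{(s,s^2,\dots,s^n):s\in\R\}$ and $f(x)=2x$. A shear, in any
linear coordinates, moves all points parallel to one vector. So if $F$ is a
product of $r$ shears, the vectors $F(z)-z$ lie in a subspace of dimension at
most $r$. The vectors $f(x)-x$, $x\in X$, span $\R^n$. Hence no product of fewer
than $n$ shears extends $f$.}
\end{ex}

The same two lemmas give \cite[Theorem 3.7]{BFJ}, in which only the sets are
assumed to be semialgebraic.

\begin{theo}\label{nonsa}
Let $f:X\to Y$ be any bi-Lipschitz homeomorphism between closed semialgebraic
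subsets of $\R^n$ of dimension $k$. If $n\ge 4k+2$, then the conclusion of
Theorem \ref{main} holds, except that $F_t$ need not be semialgebraic.
\end{theo}

\begin{proof}
Apply Lemma \ref{generic} to copies of the inclusion of $X$, and to copies of
the inclusion of $Y$. It gives linear coordinates on $\R^n$, any $2k+1$ of which
define a bi-Lipschitz embedding of $X$ and one of $Y$. In these coordinates
$h_j$ has $n-1\ge 4k+1$ components, so at least $2k+1$ of them are coordinates
of $x$, or at least $2k+1$ are coordinates of $f(x)$. These components form a
bi-Lipschitz embedding of $X$, and the others are Lipschitz. Thus each $h_j$ is
a bi-Lipschitz embedding, and Lemma \ref{exchange} applies.
\end{proof}

\section{Local case}

All germs are taken at the origin, and mappings send $0$ to $0$. A germ of a
mapping is a bi-Lipschitz embedding if one of its representatives is. A germ of
dimension $0$ is a point, for which the theorems below are trivial, so we assume
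$k\ge1$.

\begin{lem}\label{local}
For a semialgebraic germ $(X,0)$ of dimension $k$ and germs of semialgebraic
bi-Lipschitz embeddings $g_1,\dots,g_m:(X,0)\to(\R^n,0)$, the germ of $h_a$ is a
bi-Lipschitz embedding for generic $a$, provided that $m\ge 2k$.
\end{lem}

\begin{proof}
Take a $k$-dimensional representative $X$ on which all the $g_i$ are
semialgebraic bi-Lipschitz embeddings, and keep the notation of the proof of
Lemma \ref{generic}. Let $G$ be the graph of $\sigma$ and put
$$\Sigma_0=\{u:(0,0,u)\in\overline G\}\subset\Sigma.$$
Since $\sigma$ is not defined at $(0,0)$, the set $\{(0,0)\}\times\Sigma_0$ lies
in $\overline G\setminus G$. As $\dim G\le2k$, (D3) gives
$\dim\Sigma_0\le 2k-1<m$. The count in Lemma \ref{generic}, with $\Sigma_0$ in
place of $\Sigma$, shows that $\lambda_a$ has no zero on $\Sigma_0$ for generic
$a$. For such an $a$, the function $|\lambda_a\circ\sigma|$ is bounded below by a
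positive constant near $(0,0)$. Otherwise there would be pairs
$(x_\nu,y_\nu)\to(0,0)$ with $\lambda_a(\sigma(x_\nu,y_\nu))\to0$, and a
subsequence of the bounded sequence $\sigma(x_\nu,y_\nu)$ would converge to a
zero of $\lambda_a$ in $\Sigma_0$. So the Lipschitz mapping $h_a$ is a
bi-Lipschitz embedding near $0$.
\end{proof}

\begin{theo}
Every closed semialgebraic germ of dimension $k$ admits a semialgebraic
bi-Lipschitz embedding into $(\R^{2k},0)$.
\end{theo}

\begin{proof}
Apply Lemma \ref{local} to $2k$ copies of the inclusion.
\end{proof}

\begin{theo}\label{mainlocal}
For germs at the origin, Theorem \ref{main} holds with $n\ge 2k+1$, and Theorem
\ref{nonsa} holds with $n\ge 4k$. In both cases $F_t(0)=0$ for all $t$.
\end{theo}

\begin{proof}
Choose the coordinates as in the proofs of those theorems, using Lemma
\ref{local} in place of Lemma \ref{generic}. In the first case the lemma applies
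because $n-1\ge2k$. In the second case $n-1\ge4k-1$, so at least $2k$ components
of $h_j$ are coordinates of $x$, or at least $2k$ are coordinates of $f(x)$. In
both cases $h_1,\dots,h_n$ are bi-Lipschitz embeddings of the intersection of
$X$ with a small closed ball about $0$. Apply Lemma \ref{exchange} to this set.
Since $p_j(0)=p_j(h_j(0))=f_j(0)=0$, every $S_{j,t}$ fixes the origin.
\end{proof}

\begin{co}
If $n\ge2k+1$, any two semialgebraic bi-Lipschitz embeddings $f,g$ of a closed
semialgebraic germ of dimension $k$ into $(\R^n,0)$ differ by a germ of a tame
semialgebraic bi-Lipschitz homeomorphism of $(\R^n,0)$.
\end{co}

\begin{proof}
Apply Theorem \ref{mainlocal} to $g\circ f^{-1}$.
\end{proof}

\begin{re}
{\rm Semialgebraicity was used only through stability under first-order
definitions and (D1)--(D3). These hold in every o-minimal expansion of the real
field \cite[Chapter 4]{vdD}, so all the statements and proofs above remain valid
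for sets and mappings definable in such a structure.}
\end{re}

\begin{thebibliography}{BFJ}

\bibitem[AF]{AF} M. Aschenbrenner, A. Fischer, \emph{Definable versions of
theorems by Kirszbraun and Helly}, Proc. London Math. Soc. (3) 102 (2011),
468--502.

\bibitem[BFJ]{BFJ} L. Birbrair, A. Fernandes, Z. Jelonek, \emph{On the extension
of bi-Lipschitz mappings}, Selecta Math. (N.S.) 27 (2021), no.~2;
arXiv:2001.00753.

\bibitem[BG]{BG} L. Birbrair, A. Gabrielov, \emph{Ambient Lipschitz equivalence
of real surface singularities}, arXiv:1707.04951.

\bibitem[vdD]{vdD} L. van den Dries, \emph{Tame Topology and O-minimal
Structures}, London Math. Soc. Lecture Note Ser. 248, Cambridge University
Press, 1998.

\bibitem[DG]{DG} N. Dym, S. J. Gortler, \emph{Low dimensional invariant
embeddings for universal geometric learning}, arXiv:2205.02956.

\bibitem[FS]{FS} P. Feller, I. Stampfli, \emph{Holomorphically equivalent
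algebraic embeddings}, arXiv:1409.7319.

\bibitem[Je]{Je} Z. Jelonek, \emph{The extension of regular and rational
embeddings}, Math. Ann. 277 (1987), 113--120.

\bibitem[Ka]{Ka} S. Kaliman, \emph{Extensions of isomorphisms between affine
algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math.
Soc. 113 (1991), 325--334.

\bibitem[Mc]{Mc} E. J. McShane, \emph{Extension of range of functions}, Bull.
Amer. Math. Soc. 40 (1934), 837--842.

\bibitem[PS]{PS} A. J. Parameswaran, V. Srinivas, \emph{A variant of Noether
normalisation}, Rend. Sem. Mat. Univ. Politec. Torino 48 (1990), 484--490.

\bibitem[Sr]{Sr} V. Srinivas, \emph{On the embedding dimension of an affine
variety}, Math. Ann. 289 (1991), 125--132.

\end{thebibliography}

\end{document}
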